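\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,dx}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[The endpoint Pucci maximum principle]{A short proof of the endpoint Pucci \\ maximum principle in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the endpoint Pucci maximum principle of Memana, Trudinger and Yung, and of their Sobolev inequality for the $q$-Hessian, $1<q\leq2$. We glue the given function to the radial solution $|x|^{2-2/q}$, pass to the largest subharmonic minorant on the whole plane, and apply Alexandrov's area argument on a large disk. No Green's function or approximation of the coefficients is needed. The proof also gives the best constant in a pointwise form of the estimate.
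\end{abstract}
\maketitle

\section{Introduction}

This note gives a short, self-contained proof of the main theorem of Memana, Trudinger and Yung \cite{MTY}, an $L^q$ maximum principle for planar nondivergence operators at the critical exponent.

We begin with the functionals of \cite{MTY}. Throughout,
\[
1<q\leq2,\qquad \beta:=2-\frac2q\in(0,1],
\]
and $\Omega\subset\R^2$ is nonempty, bounded and open. Let $\Sym(2)$ be the space of real symmetric $2\times2$ matrices. For $H\in\Sym(2)$ with eigenvalues $M\geq m$, put
\[
Y(H)=\frac q2m+\Bigl(1-\frac q2\Bigr)M,\qquad
\Gamma_q=\{H: Y(H)\geq0\}.
\]
When $M\geq0$, the fractional elementary symmetric function of order $q$ is
\[
S_q(H)=M^{q-1}Y(H).
\]
For $A\in\Sym(2)$ with eigenvalues $a\geq b$, put
\[
Z(A)=\frac1{q-1}\Bigl(\frac q2b-\Bigl(1-\frac q2\Bigr)a\Bigr),\qquad
\Gamma_q^*=\{A: Z(A)\geq0\},
\]
and define the dual functional on $\Gamma_q^*$ by
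\[
\rho_q^*(A)=a^{1/q}Z(A)^{1-1/q}.
\]

Astala, Iwaniec and Martin \cite{AIM} settled the planar case of Pucci's conjecture \cite{Pucci} by quasiconformal methods. For trace-one coefficients in $\Gamma_q^*$, their theorem bounds a solution by the $L^p$ norm of the right-hand side whenever $p>q$. The next result reaches $p=q$, with a weight of the kind used in \cite{KT,Trudinger}. Apart from the value of the constant and the pointwise form, it is \cite[Theorem~1]{MTY}.

\begin{theorem}[Endpoint Pucci maximum principle]\label{thm:main}
Let $A:\Omega\to\Sym(2)$ be measurable, with $A\in\operatorname{int}\Gamma_q^*$ a.e. Let $u\in W^{2,q}_{\loc}(\Omega)\cap C(\overline\Omega)$, and write $f=\tr(AD^2u)$ and $f^-=\max\{-f,0\}$. Then
\begin{equation}\label{eq:main}
\sup_\Omega u\leq\sup_{\partial\Omega}u
+C_q\diam(\Omega)^{2-2/q}\left\|\frac{f^-}{\rho_q^*(A)}\right\|_{L^q(\Omega)},
\qquad C_q=\frac1{2\beta\pi^{1/q}}.
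\end{equation}
More precisely, whenever $x_0\in\Omega\subset B_d(x_0)$,
\begin{equation}\label{eq:pointwise}
u(x_0)\leq\sup_{\partial\Omega}u
+C_q\,d^{\,2-2/q}\left\|\frac{f^-}{\rho_q^*(A)}\right\|_{L^q(\Omega)}.
\end{equation}
\end{theorem}

For $q=2$ this is Alexandrov's estimate with its classical constant $1/(2\sqrt\pi)$. For every $q$, the constant in \eqref{eq:pointwise} is the best possible; see the remark in Section~\ref{sec:main}. The same argument yields \cite[Theorem~2]{MTY}.

\begin{theorem}[Sobolev inequality for the $q$-Hessian]\label{thm:Sobolev}
If $u\in W^{2,q}_{\loc}(\Omega)\cap C(\overline\Omega)$ vanishes on $\partial\Omega$ and $D^2u\in\Gamma_q$ a.e., then
\[
\|u\|_{L^\infty(\Omega)}\leq2C_q\diam(\Omega)^{2-2/q}
\left(\int_\Omega S_q(D^2u)\dx\right)^{1/q}.
\]
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{MTY}. It regularizes the coefficients and passes to the adjoint Green's function. From that function it builds a vector field by the Saint-Venant theorem, estimates and corrects the boundary values of the field, and applies the local Burkholder inequality of \cite{AIPS,AFGKK} with exponent $q/(q-1)$. That inequality concerns general maps of the plane, and is reproved in \cite{MTY} from a quoted lemma on gradient-constrained projections.

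We work with scalar functions and the exponent $q$ throughout. In place of the local Burkholder inequality we use the following statement, whose proof needs only the divergence theorem and the area formula.

\begin{theorem}[Subharmonic functions on a disk]\label{thm:disk}
Let $B=B_R(0)$ and $\sigma>0$. If $w\in C^{1,1}(\overline B)$ is subharmonic and $Dw(x)=\sigma x$ on $\partial B$, then
\[
\int_BS_q(D^2w)\dx\geq\pi R^2\sigma^q.
\]
\end{theorem}

We prove Theorem~\ref{thm:disk} in full, but it is not new. For $q<2$ it is contained in the case $n=2$, $k=1$ of Chen, Trudinger and Wang \cite[Proposition~3.2]{CTW}, where it comes from boundary Morse inequalities. Closely related are Guerra's quasiconvexity theorem on symmetric matrices \cite{Guerra} and a three-dimensional inequality of Hung and Wu \cite[Section~3]{HW}. Like these authors, we integrate a one-parameter family of inequalities against a power of the parameter. This representation of Burkholder's functional \cite{Burkholder} is due to Baernstein and Montgomery-Smith \cite{BMS}. The truncated determinant in the proof goes back to \v Sver\'ak \cite{Sverak}, and we use Alexandrov's argument in Cabr\'e's form for Neumann data \cite{Cabre}.

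From Theorem~\ref{thm:disk} we obtain an estimate that involves no coefficients and no admissibility assumption. Let $S_q^+$ be equal to $S_q$ on $\Gamma_q$ and to zero elsewhere. Theorems~\ref{thm:main} and~\ref{thm:Sobolev} follow from this estimate in a few lines.

\begin{proposition}[Alexandrov estimate of order $q$]\label{prop:abp}
If $v\in W^{2,q}_{\loc}(\Omega)\cap C(\overline\Omega)$ and $x_0\in\Omega\subset B_d(x_0)$, then
\begin{equation}\label{eq:abp}
\min_{\partial\Omega}v-v(x_0)\leq\frac{d^{\,\beta}}{\beta\pi^{1/q}}
\left(\int_\Omega S_q^+(D^2v)\dx\right)^{1/q}.
\end{equation}
\end{proposition}

An obstacle problem is also used in \cite[Section~5]{CTW}, in the proof of Pucci's conjecture in higher dimensions, to replace a given function by an admissible one. There the height of the solution is recovered from a potential estimate and a coercive matrix inequality, which fails at the critical exponent. The proof of that conjecture in \cite{HW} uses adjoint solutions, Harnack's inequality and a dyadic sum, again above the critical exponent.

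What is new here is the choice of obstacle. After normalizing $v$, we take $\min\{v,|x|^\beta\}$, continued by $|x|^\beta$ to the whole plane. The radial function $|x|^\beta$, familiar from \cite{Pucci,MTY} as the example that limits the exponent, contributes nothing to the integral of $S_q$. It also has exactly the slope that makes the bound in Theorem~\ref{thm:disk} independent of $R$. Since the obstacle problem has no boundary, the regularity of its solution follows by comparison with translates.

Section~\ref{sec:algebra} contains the linear algebra. In Section~\ref{sec:abp} we derive Proposition~\ref{prop:abp} from Theorem~\ref{thm:disk}, and in Section~\ref{sec:main} we deduce Theorems~\ref{thm:main} and~\ref{thm:Sobolev}. Theorem~\ref{thm:disk} is proved in Section~\ref{sec:disk}. No result of the research papers cited above is assumed.

\medskip
\noindent{\bf Statement on AI use.} This note, including its proofs, was written by an AI model.

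\section{The functionals \texorpdfstring{$S_q$ and $\rho_q^*$}{Sq and rho}}\label{sec:algebra}

Since $Y(H)$ is a convex combination of $M$ and $m$, we have $Y(H)\leq M$. Hence $S_q^+(H)=M_+^{q-1}Y(H)_+$, where $s_+=\max\{s,0\}$. In particular $S_q^+$ is continuous and positively homogeneous of degree $q$, it dominates $S_q$ wherever the latter is defined, and
\begin{equation}\label{eq:growth}
0\leq S_q^+(H)\leq|H|^q.
\end{equation}
The identity $2Y(H)=\tr H-(q-1)(M-m)$ shows that
\begin{equation}\label{eq:trace}
\tr H\geq0\ \text{ on }\Gamma_q,\qquad\quad S_q^+(H)=0\ \text{ if }\tr H\leq0.
\end{equation}
For $x\neq0$, the Hessian of $\phi(x):=|x|^\beta$ has the tangential eigenvalue $M=\beta|x|^{\beta-2}$ and the radial eigenvalue $m=(1-2/q)M$. Therefore
\begin{equation}\label{eq:radial}
Y(D^2\phi)=0\quad\text{and}\quad S_q^+(D^2\phi)=0\qquad\text{in }\R^2\setminus\{0\}.
\end{equation}

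The coefficients enter only through the following inequality, which is one half of the duality in \cite[Section~2.1]{MTY}.

\begin{lemma}\label{lem:dual}
If $A\in\operatorname{int}\Gamma_q^*$, then $\rho_q^*(A)>0$ and, for every $H\in\Sym(2)$,
\[
2\rho_q^*(A)\,S_q^+(H)^{1/q}\leq\bigl(\tr(AH)\bigr)_+.
\]
\end{lemma}

\begin{proof}
Write $Y=Y(H)$ and $Z=Z(A)$. For small $\varepsilon>0$ we have $Z-\varepsilon=Z(A-\varepsilon I)\geq0$. Also $b\leq a$ gives $Z\leq a$. Thus $a\geq Z>0$ and $\rho_q^*(A)>0$. We may assume $Y>0$, so that $M>0$. In an eigenbasis of $A$,
\[
\tr(AH)=(a-b)H_{11}+b(M+m)\geq am+bM.
\]
By the definitions of $Y$ and $Z$ and the weighted arithmetic--geometric mean inequality,
\begin{equation}\label{eq:young}
\frac{am+bM}2=\frac1q\,aY+\Bigl(1-\frac1q\Bigr)ZM
\geq(aY)^{1/q}(ZM)^{1-1/q}=\rho_q^*(A)S_q(H)^{1/q}.
\end{equation}
Combining the two displays proves the lemma.
\end{proof}

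\section{Proof of Proposition~\ref{prop:abp} from Theorem~\ref{thm:disk}}\label{sec:abp}

\subsection{The subharmonic envelope}

The next lemma is a classical fact about the obstacle problem. Its proof is the translation argument familiar from Bedford and Taylor \cite{BT}.

\begin{lemma}\label{lem:envelope}
Let $\psi:\R^2\to\R$ be bounded below and $K$-Lipschitz, with $\psi-K|x|^2/2$ concave. Let $\mathcal S$ be the set of continuous subharmonic functions $z\leq\psi$ on $\R^2$, and let $w=\sup_{z\in\mathcal S}z$. Then $w\in\mathcal S$, the gradient $Dw$ is Lipschitz, and $w$ is harmonic in $\{w<\psi\}$.
\end{lemma}

\begin{proof}
The constant $\inf\psi$ belongs to $\mathcal S$, so $w$ is finite. If $z\in\mathcal S$ and $h\in\R^2$, then $z(\cdot+h)-K|h|\in\mathcal S$. Hence $w$ is $K$-Lipschitz. It inherits the sub-mean-value inequality from the members of $\mathcal S$, so $w\in\mathcal S$.

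The concavity assumption gives $\psi(x+h)+\psi(x-h)-K|h|^2\leq2\psi(x)$. Thus the function $\frac12\bigl(w(\cdot+h)+w(\cdot-h)-K|h|^2\bigr)$ belongs to $\mathcal S$, and
\[
w(x+h)+w(x-h)-2w(x)\leq K|h|^2.
\]
Every mollification of $w$ therefore has Hessian at most $KI$ and nonnegative Laplacian, so its Hessian has both eigenvalues in $[-K,K]$. It follows that $Dw$ is Lipschitz.

If $w(x)<\psi(x)$, choose a disk $U$ about $x$ with $\max_{\overline U}w<\min_{\overline U}\psi$. Replacing $w$ in $U$ by the harmonic function with the same boundary values gives a member of $\mathcal S$ that is at least $w$. It must equal $w$, so $w$ is harmonic in $U$.
\end{proof}

\subsection{Gluing to the radial solution}

\begin{proof}[Proof of Proposition~\ref{prop:abp}]
We take $x_0=0$. In the first three steps, $v$ is smooth on a neighborhood of $\overline\Omega$.

\medskip
\emph{Step 1: the obstacle.}
There is nothing to prove unless $\min_{\partial\Omega}v>v(0)$. Take any $\kappa>0$ with $\kappa d^\beta<\min_{\partial\Omega}v-v(0)$. Subtracting a suitable constant from $v$ and dividing by $\kappa$, we arrange that
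\[
v(0)<0=\phi(0),\qquad v>d^\beta\geq\phi\quad\text{on }\partial\Omega.
\]
It suffices to show that the normalized function satisfies
\begin{equation}\label{eq:goal}
\int_\Omega S_q^+(D^2v)\dx\geq\pi\beta^q.
\end{equation}
Indeed, the integral for the original function is then at least $\pi\beta^q\kappa^q$, and taking the supremum over $\kappa$ gives \eqref{eq:abp}.

Define
\[
\psi=\min\{v,\phi\}\quad\text{in }\Omega,\qquad
\psi=\phi\quad\text{in }\R^2\setminus\Omega.
\]
This function is bounded below. It equals $\phi$ near $\partial\Omega$, and it equals $v$ on some disk $B_{2r}(0)\subset\Omega$. Let $K$ bound the first and second derivatives of $v$ on $\overline\Omega$ and those of $\phi$ outside $B_r(0)$. Minima preserve Lipschitz bounds and concavity, so near every point $\psi$ is $K$-Lipschitz and $\psi-K|x|^2/2$ is concave. Both properties then hold on $\R^2$. Let $w$ be the envelope of $\psi$ given by Lemma~\ref{lem:envelope}.

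\medskip
\emph{Step 2: the envelope equals $\phi$ near infinity.}
For $R>d$ and $x\neq0$, set
\[
\ell_R(x)=R^\beta\Bigl(1+\beta\log\frac{|x|}R\Bigr).
\]
Since $1+\log s\leq s$, we have $\ell_R\leq\phi$, with equality on $|x|=R$. For all large $R$ we also have $\ell_R<\inf\psi$ in $B_d(0)\setminus\{0\}$. Since $\psi=\phi$ outside $B_d(0)$, the function $\max\{\ell_R,\inf\psi\}$, extended continuously to the origin, then belongs to $\mathcal S$. Hence $w=\phi$ on every sufficiently large circle $|x|=R$, and so on a neighborhood of infinity.

In particular, for large $R$ we have $Dw(x)=\beta R^{\beta-2}x$ on $\partial B_R(0)$. Because $(\beta-2)q=-2$, Theorem~\ref{thm:disk} gives
\begin{equation}\label{eq:lower}
\int_{B_R(0)}S_q(D^2w)\dx\geq\pi R^2\bigl(\beta R^{\beta-2}\bigr)^q=\pi\beta^q.
\end{equation}

\medskip
\emph{Step 3: only the contact set with $v$ contributes.}
The gradient of a Sobolev function vanishes a.e. on each of its level sets \cite[Lemma~7.7]{GT}. Applying this twice, we see that $D^2w=D^2\phi$ a.e. on $\{w=\phi\}$ and $D^2w=D^2v$ a.e. on $\{x\in\Omega:w=v\}$. Off these two sets we have $w<\psi$, and so $\Delta w=0$. By \eqref{eq:trace} and \eqref{eq:radial},
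\[
S_q(D^2w)\leq S_q^+(D^2w)\leq\mathbf 1_\Omega\,S_q^+(D^2v)\qquad\text{a.e. in }\R^2.
\]
Together with \eqref{eq:lower}, this proves \eqref{eq:goal}.

\medskip
\emph{Step 4: Sobolev functions.}
Let $v\in W^{2,q}_{\loc}(\Omega)\cap C(\overline\Omega)$, and let $V_\delta=\{x\in\Omega:\dist(x,\partial\Omega)>\delta\}$, where $0<\delta<\dist(0,\partial\Omega)$. Mollifications $v_j$ of $v$ are smooth near $\overline{V_\delta}$, and converge to $v$ uniformly on $\overline{V_\delta}$ and in $W^{2,q}(V_\delta)$. Along a subsequence, $D^2v_j$ converges a.e. and is dominated by a function in $L^q(V_\delta)$. By \eqref{eq:growth} and dominated convergence, the estimate \eqref{eq:abp} for $v_j$ on $V_\delta$ passes to the limit. Finally let $\delta\downarrow0$. The integral over $V_\delta$ is at most the integral over $\Omega$, and uniform continuity gives $\liminf_{\delta\downarrow0}\min_{\partial V_\delta}v\geq\min_{\partial\Omega}v$.
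\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:Sobolev}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $v=-u$, so that $\tr(AD^2v)=-f$. Lemma~\ref{lem:dual} gives
\[
S_q^+(D^2v)^{1/q}\leq\frac{f^-}{2\rho_q^*(A)}\qquad\text{a.e. in }\Omega,
\]
and Proposition~\ref{prop:abp} yields \eqref{eq:pointwise}. Since $d=\diam(\Omega)$ is allowed for every $x_0\in\Omega$, \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sobolev}]
We have $S_q^+(D^2u)=S_q(D^2u)$ a.e., and $S_q^+(-D^2u)=0$ a.e. by \eqref{eq:trace}. Apply Proposition~\ref{prop:abp} to $u$ and to $-u$.
\end{proof}

\begin{remark}[The constants in \eqref{eq:pointwise} and \eqref{eq:abp} are optimal]
Take $\Omega=B_1(0)$, $x_0=0$, $d=1$ and $0<\varepsilon<1$. Let $v\in C^{1,1}(\overline\Omega)$ equal $\phi$ for $|x|\geq\varepsilon$, and equal $(1-\frac\beta2)\varepsilon^\beta+\frac\beta2\varepsilon^{\beta-2}|x|^2$ for $|x|\leq\varepsilon$. The right-hand side of \eqref{eq:abp} is $1$, and the left-hand side tends to $1$ as $\varepsilon\downarrow0$.

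For \eqref{eq:pointwise}, take $u=-v$ and $A=I$ in $B_\varepsilon(0)$. Elsewhere, give $A$ the radial eigenvalue $1$ and the tangential eigenvalue for which $Z(A)=\delta\in(0,1)$. By \eqref{eq:radial} and the first identity in \eqref{eq:young}, $f^-/\rho_q^*(A)=\beta^2\delta^{1/q}|x|^{\beta-2}$ there. Hence $C_q\|f^-/\rho_q^*(A)\|_{L^q(\Omega)}\to1$ as $\delta\downarrow0$, and we then let $\varepsilon\downarrow0$. We do not claim that $C_q$ is optimal in \eqref{eq:main}.
\end{remark}

\section{Proof of Theorem~\ref{thm:disk}}\label{sec:disk}

For $t>0$ and $H\in\Sym(2)$ with $\tr H\geq0$, so that $|m|\leq M$, define
\[
L_t(H)=t(M+m-t)+(t-M)_+(t-m)=
\begin{cases}
t(M+m-t),&t\leq M,\\
Mm,&t\geq M.
\end{cases}
\]
This is the Burkholder--\v Sver\'ak function of \cite{BMS,Guerra,MTY}, restricted to such matrices. It satisfies $|L_t(H)|\leq2M\min\{t,M\}$. For $1<q<2$, splitting the integral at $t=M$ gives
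\begin{equation}\label{eq:mellin}
\int_0^\infty t^{q-3}L_t(H)\,dt
=\frac{(M+m)M^{q-1}}{q-1}-\frac{M^q}q+\frac{mM^{q-1}}{2-q}
=\frac{2\,S_q(H)}{q(q-1)(2-q)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Let $M\geq m$ now denote the eigenvalues of $D^2w$. The divergence theorem gives
\begin{equation}\label{eq:divergence}
\int_B(M+m)\dx=2\sigma|B|.
\end{equation}
We claim that for every $t>0$,
\begin{equation}\label{eq:area}
\int_B(t-M)_+(t-m)\dx\geq(t-\sigma)_+^2|B|.
\end{equation}
The integrand is nonnegative, so we may assume $t>\sigma$. The function $g=t|x|^2/2-w$ satisfies $Dg(x)=(t-\sigma)x$ on $\partial B$. If $|y|<(t-\sigma)R$, then $g(x)-y\cdot x$ has positive outward derivative on $\partial B$, so its minimum over $\overline B$ is attained in $B$. Thus $Dg$ maps the contact set
\[
E=\{x\in B: g(\xi)\geq g(x)+Dg(x)\cdot(\xi-x)\text{ for all }\xi\in\overline B\}
\]
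onto a set containing $B_{(t-\sigma)R}(0)$. The Lipschitz map $Dg$ is differentiable at almost every point of $E$, and at such a point $D^2g=tI-D^2w\geq0$. Hence $|\det D^2g|=(t-M)_+(t-m)$ a.e. on $E$. By the area formula for Lipschitz maps \cite[Section~3.3]{EG},
\[
(t-\sigma)^2|B|\leq|Dg(E)|\leq\int_E|\det D^2g|\dx\leq\int_B(t-M)_+(t-m)\dx,
\]
which is \eqref{eq:area}.

Combining \eqref{eq:divergence} and \eqref{eq:area}, we obtain
\[
\int_BL_t(D^2w)\dx\geq|B|\bigl(t(2\sigma-t)+(t-\sigma)_+^2\bigr)=|B|\,L_t(\sigma I).
\]
For $1<q<2$, multiply by $t^{q-3}$ and integrate over $t>0$. Fubini's theorem applies because $D^2w$ is bounded, so that $|L_t(D^2w)|\leq C\min\{t,1\}$. By \eqref{eq:mellin},
\[
\int_BS_q(D^2w)\dx\geq|B|\,S_q(\sigma I)=\pi R^2\sigma^q.
\]
The hypotheses on $w$ do not involve $q$, so the case $q=2$ follows by letting $q\uparrow2$ and using bounded convergence.
\end{proof}

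\end{document}
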